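# A short proof of the Feynman–Kac formula for parabolic equations with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yong and Zhang recently introduced backward stochastic differential equations (BSDEs) with memory. They proved that these are well posed and represent the classical and viscosity solutions of semilinear parabolic equations with memory. We give a short proof based on one Picard iteration on smooth deterministic functions and one estimate for the linear heat equation. It uses Itô calculus, but no result on BSDEs, Volterra BSDEs or viscosity solutions. The memory kernel need only be integrable.

## 1. Introduction

### Setting

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_s)$, and write $\mathbb E_s=\mathbb E[\,\cdot\mid\mathcal F_s]$. Put $Q=[0,T]\times\mathbb R^n$. The data are Borel maps
$$\sigma:[0,T]\to\mathbb R^{n\times d},\quad M:[0,T]\to\mathbb R^{k\times m},\quad h:\mathbb R^n\to\mathbb R^m,\quad g:Q\times\mathbb R^m\times\mathbb R^{m\times d}\times\mathbb R^k\to\mathbb R^m .$$
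We write $\theta=(y,z,y')$ for the last three arguments of $g$, with $|\theta|=|y|+|z|+|y'|$. The supremum norm is $\|\cdot\|$, and $D$ and $\partial^\alpha$ denote derivatives in $x$. Set
$$X_s=X_s^{t,x}=x+\int_t^s\sigma(r)\,dW_r,\qquad Av=\tfrac12\operatorname{tr}(\sigma\sigma^\top D^2v)\quad\text{(componentwise)},$$
$$\mathcal Mv(t,x)=\int_t^TM(r-t)v(r,x)\,dr,\qquad Jv=(v,\;Dv\,\sigma,\;\mathcal Mv).$$
The parabolic equation with memory is
$$\mathcal Lu:=\partial_tu+Au+g(t,x,Ju)=0,\qquad u(T,\cdot)=h. \tag{1}$$
The BSDE with memory is the following family of equations, indexed by $(t,x)\in Q$, for $s\in[t,T]$:
$$\begin{aligned}Y^{t,x}_s&=h(X_T)+\int_s^Tg\big(r,X_r,Y^{t,x}_r,Z^{t,x}_r,\mathcal Mu(r,X_r)\big)\,dr-\int_s^TZ^{t,x}_r\,dW_r,\\ u(t,x)&=Y_t^{t,x}.\end{aligned}\tag{2}$$
In a *solution*, each $Y^{t,x}$ is continuous and adapted, each $Z^{t,x}$ is progressive, $\mathbb E[\sup_s|Y^{t,x}_s|^2+\int_t^T|Z^{t,x}_s|^2ds]<\infty$, and $u$ is a deterministic Borel function.

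We always assume

**(H)** The functions $\sigma$, $h$ and $g^0:=g(\cdot,\cdot,0)$ are bounded, and $\mu:=\int_0^T|M(r)|\,dr<\infty$. For some $L>0$, the maps $h$ and $(x,\theta)\mapsto g(t,x,\theta)$ are $L$-Lipschitz.

No nondegeneracy of $\sigma$ is assumed. Some statements also use the following conditions.

**(S)** The maps $h$ and $g(t,\cdot,\cdot)$ are $C^2$, with second derivatives bounded and Lipschitz, uniformly in $t$.

**(C)** The maps $\sigma$ and $t\mapsto g(t,x,\theta)$ are continuous.

**(M)** We have $m=k=1$ and $M\ge0$, and $g$ is nondecreasing in $y'$.

For $m=1$, a function $v\in C(Q)$ is a *viscosity subsolution* of (1) if $v(T,\cdot)\le h$, and $\mathcal L\varphi(t,x)\ge0$ whenever $\varphi\in C^{1,2}(Q)$, $\varphi\ge v$ on $Q$, $\varphi(t,x)=v(t,x)$ and $t\in[0,T)$. Supersolutions are defined by reversing the inequalities. A viscosity solution is both.

Finally, for a Borel function $f$ on $Q$, put
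$$[f]=\sup_{(t,x)\in Q}\mathbb E\int_t^T|f(s,X_s^{t,x})|\,ds\le T\|f\|.$$

**Theorem.** *Assume (H).*

**(a)** *Equation (2) has exactly one solution for which $u$ has polynomial growth. This $u$ is bounded and continuous, and $Y_s^{t,x}=u(s,X_s^{t,x})$. For $p\ge1$ there is $K_p=K_p(T,L,\mu)$ such that*
$$|Y_s^{t,x}|^p+\mathbb E_s\Big[\Big(\int_s^T|Z_r^{t,x}|^2dr\Big)^{p/2}\Big]\le K_p\big(\|h\|+[g^0]\big)^p. \tag{3}$$

**(b)** *Under (S), $Du$ and $D^2u$ exist and are bounded and continuous, $Z^{t,x}_s=Du(s,X_s^{t,x})\sigma(s)$, and*
$$u(t,x)=h(x)+\int_t^T\big(Au(s,x)+g(s,x,Ju(s,x))\big)\,ds. \tag{4}$$
*If (C) also holds, then $u\in C^{1,2}(Q)$ is a classical solution of (1).*

**(c)** *Under (C) and (M), $u$ is a viscosity solution of (1). Every subsolution of polynomial growth is $\le u$, and every supersolution of polynomial growth is $\ge u$. Hence $u$ is the unique viscosity solution of polynomial growth.*

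**(d)** *Under (M), let $\tilde h\le h$ and $\tilde g\le g$ satisfy (H). Then the corresponding solutions satisfy $\tilde Y^{t,x}\le Y^{t,x}$.*

### Previous results

Without memory, this is the nonlinear Feynman–Kac formula of Peng [2] and Pardoux–Peng [3]. With memory it is due to Wang, Yong and Zhang [1], for $d=1$ and Lipschitz $M$. Theirs is the only proof I know of. The parts correspond to [1] as follows.

- Part (a) is Theorem 4.1. The supremum on the right of the estimate there is at least $\max(\|h\|,[g^0])^p$: take $s=t=T$ for the first term, and use $s=t$ and Jensen's inequality for the second. So (3) implies that estimate.
- Part (b) is Theorem 5.2, which assumes data "smooth enough" with bounded derivatives. Three bounded derivatives imply (S).
- Part (c) is Theorems 6.3, 6.6 and 6.7, where uniqueness is among functions of linear growth.
- Part (d) is Theorem 4.3.

We have made explicit three conventions that the proofs in [1] use tacitly: condition (C) for classical and viscosity solutions, testing only at $t<T$, and a growth bound for uniqueness in (a). (The uniqueness proof in [1] applies Gronwall's lemma to a supremum over $Q$, which must be finite.) Section 6 shows that the theorem is false if any of the three is dropped.

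### What is new

The contribution is the proof.

| Step | In [1] | Here |
|---|---|---|
| Existence | Time partitions, Volterra BSDE theory from [6], gluing, gradient bounds, control of jumps | The Lemma of §2, applied to differences of iterates |
| Classical solution | Two variational BSDEs with memory, $L^p$ estimates, time regularity, identification of $Z$, verification of the equation | The same Lemma, applied to derivatives of the same iterates |
| Viscosity property | BSDE comparison and auxiliary BSDEs | Uniform limit of classical solutions |
| Comparison for (2) | Volterra comparison lemma and a second pass through the partition | The uniqueness proof, with $y^+$ in place of $y$ |

One could instead freeze the nonlocal term and invoke the local theory, as Hamadène and Morlais [10] do for equations with jumps. That route rests on the existence, regularity and uniqueness theorems for the memoryless case. We use none of these, nor the martingale representation theorem.

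Two observations make this possible. First, the iterates are smooth and $J$ commutes with $\partial^\alpha$, so no BSDE has to be differentiated. Second, the Lemma measures errors in the $L^1$-type norm $[\,\cdot\,]$ but controls gradients in $L^2$, so it absorbs the quadratic terms of the chain rule. The proof also covers singular kernels such as $M(r)=r^{-1/2}$, and gives uniqueness under polynomial growth.

The individual devices are classical. Picard iteration and exponential weights for BSDEs are from [4, 5], and our norm is a Markovian version of the $L^\infty\times\mathrm{BMO}$ norm used in [7]. The moment bound in §3 is Khas'minskii's argument [8]. Section 5 uses the usual stability argument for viscosity solutions [9]. Its comparison step follows the barrier and mollification idea of [1, §6]. Each of these arguments is given in full.

Below, $C$ denotes constants independent of $j$, $\varepsilon$, $t$ and $x$.

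## 2. One estimate for the heat equation

Let $\mathcal S$ be the space of Borel functions on $Q$ that are $C^\infty$ in $x$, with each $x$-derivative (including order zero) bounded on $Q$. If $v\in\mathcal S$, then $Jv\in\mathcal S$ and $\partial^\alpha Jv=J\partial^\alpha v$.

For $\ell\in C_b^\infty(\mathbb R^n;\mathbb R^m)$ and $\mathbb R^m$-valued $F\in\mathcal S$, define $w=S(\ell,F)$ by
$$w(t,x)=\mathbb E\Big[\ell(X_T^{t,x})+\int_t^TF(r,X_r^{t,x})\,dr\Big].$$
Since $X^{t,x}-x$ does not depend on $x$, we have $w\in\mathcal S$ and $\partial^\alpha w=S(\partial^\alpha\ell,\partial^\alpha F)$. The definition of $w$ is Duhamel's formula for the linear heat equation
$$w(t,x)=\ell(x)+\int_t^T(Aw+F)(s,x)\,ds. \tag{5}$$
Indeed, for $\psi\in C_b^\infty$, Itô's formula in reversed time gives $\mathbb E\psi(X_r^{t,x})=\psi(x)+\int_t^rA(s)\,\mathbb E\psi(X_r^{s,x})\,ds$, and (5) follows by Fubini's theorem.

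In particular, $w$ and its $x$-derivatives are Lipschitz on $Q$. Itô's formula gives
$$w(s,X_s)=\ell(X_T)+\int_s^TF(r,X_r)\,dr-\int_s^T(Dw\,\sigma)(r,X_r)\,dW_r. \tag{6}$$
It applies by mollification in $t$, since $\partial_tw=-Aw-F$ is bounded and uniformly Lipschitz in $x$.

We also need the following identity. If $dY=-F\,dr+Z\,dW$ with $\mathbb E[\sup|Y|^2+\int(|F|^2+|Z|^2)]<\infty$, then Itô's formula gives, for every $\gamma\ge0$,
$$e^{2\gamma s}|Y_s|^2+\mathbb E_s\int_s^Te^{2\gamma r}|Z_r|^2dr=\mathbb E_s\Big[e^{2\gamma T}|Y_T|^2+2\int_s^Te^{2\gamma r}\big(Y_r\cdot F_r-\gamma|Y_r|^2\big)dr\Big]. \tag{7}$$

Fix $\kappa=1+(1+\mu)\sqrt T$, $\beta=2L^2\kappa^2$ and $K=2e^{\beta T}$. Define a norm on $\mathcal S$ by
$$N(v)=\max\Big\{\|e^{\beta t}v\|,\ \big[e^{2\beta t}|Dv\,\sigma|^2\big]^{1/2}\Big\}.$$
Since $\mathcal M$ involves only later times, $\|e^{\beta t}\mathcal Mv\|\le\mu\|e^{\beta t}v\|$. By Minkowski's inequality,
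$$\big[e^{2\beta t}|Jv|^2\big]\le\kappa^2N(v)^2. \tag{8}$$

**Lemma.** *Let $w=S(\ell,F)$. Suppose that $|F|\le L|Jv|+f$, where $v\in\mathcal S$ and $f\ge0$ is bounded and Borel. Then*
$$N(w)\le\tfrac12N(v)+K\big(\|\ell\|+[f]\big).$$

*Proof.* By Young's inequality and the choice of $\beta$,
$$2w\cdot F-2\beta|w|^2\le\frac{|Jv|^2}{4\kappa^2}+2|w|f .$$
Apply (7) to (6), with $\gamma=\beta$ and $s=t$. Use (8) and the bound $e^{2\beta r}|w|\le e^{\beta T}N(w)$, and take the supremum over $(t,x)$. This gives
$$N(w)^2\le\tfrac14N(v)^2+K^2\|\ell\|^2+K[f]\,N(w).$$
For nonnegative numbers, $\xi^2\le a^2+b\xi$ implies $\xi\le a+b$. ∎

## 3. One iteration: existence and regularity

Mollify $h$ in $x$ and $g$ in $(x,\theta)$, at scale $\varepsilon/L$. The resulting functions $h^\varepsilon,g^\varepsilon$ satisfy (H) with the same $L$. For fixed $\varepsilon$, each of their derivatives of positive order in these variables is bounded. Moreover,
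$$\|h^\varepsilon-h\|\le\varepsilon,\qquad\|g^\varepsilon-g\|\le\varepsilon .$$
Write $h_j,g_j$ for the case $\varepsilon=2^{-j}$. Define $u_j\in\mathcal S$ by
$$u_0=0,\qquad u_{j+1}=S(h_j,G_j),\qquad G_j(t,x)=g_j\big(t,x,Ju_j(t,x)\big).$$

### Existence in (a)

For $j\ge1$ we have $|G_j-G_{j-1}|\le L|J(u_j-u_{j-1})|+3\cdot2^{-j}$. The Lemma gives
$$N(u_{j+1}-u_j)\le\tfrac12N(u_j-u_{j-1})+C2^{-j},$$
so $\sum_jN(u_{j+1}-u_j)<\infty$.

Hence $u_j$ converges uniformly to a bounded continuous function $u$, and $\mathcal Mu_j\to\mathcal Mu$ uniformly. Also, for each $(t,x)$, the processes $(Du_j\,\sigma)(r,X_r^{t,x})$ converge in $L^2(dr\otimes d\mathbb P)$ to a progressive process $Z^{t,x}$. Put $Y_s^{t,x}=u(s,X_s^{t,x})$. Writing (6) for $w=u_{j+1}$ and letting $j\to\infty$ gives (2).

### The estimate (3)

Since $|G_j|\le L|Ju_j|+|g^0|+2^{-j}$, the Lemma gives
$$\limsup_jN(u_j)\le R:=2K\big(\|h\|+[g^0]\big).$$
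Thus $|Y_s|\le R$. By the Markov property of $X$,
$$\mathbb E_s\int_s^T|Du_j\,\sigma|^2(r,X_r)\,dr\le N(u_j)^2,$$
so $\mathbb E_s\int_s^T|Z_r|^2dr\le R^2$ for every $s$. For an integer $q\ge1$, conditioning successively at $r_{q-1},\dots,r_1,s$ gives
$$\mathbb E_s\Big[\Big(\int_s^T|Z_r|^2dr\Big)^q\Big]=q!\;\mathbb E_s\int_{s<r_1<\dots<r_q<T}|Z_{r_1}|^2\cdots|Z_{r_q}|^2\,dr_1\cdots dr_q\le q!\,R^{2q}.$$
Jensen's inequality with $2q\ge p$ yields (3).

### Stability

Let $(\tilde h,\tilde g)$ satisfy (H) with the same $L$, and let $\tilde u_j\to\tilde u$ be its iterates. Then $|G_j-\tilde G_j|\le L|J(u_j-\tilde u_j)|+\|g-\tilde g\|$. The Lemma, applied to $u_{j+1}-\tilde u_{j+1}$, gives in the limit
$$\|u-\tilde u\|\le2K\big(\|h-\tilde h\|+T\|g-\tilde g\|\big). \tag{9}$$

### Proof of (b)

Under (S), the derivatives of $h_j$ and $g_j(t,\cdot,\cdot)$ of orders $1$, $2$ and $3$ are bounded uniformly in $j$ and $t$. Put
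$$a_j=1+\sum_{|\alpha|=1}|J\partial^\alpha u_j|,\qquad b_j=\sum_{|\alpha|=2}|J\partial^\alpha u_j| .$$
In the chain rule for $\partial^\alpha G_j$, the top-order term is $\partial_\theta g_j\cdot J\partial^\alpha u_j$. Bounding the other terms gives
$$|\partial^\alpha G_j|\le L|J\partial^\alpha u_j|+Cf_j,\qquad f_j=\begin{cases}1,&|\alpha|=1,\\ a_j^2,&|\alpha|=2,\\ a_j^3+a_jb_j,&|\alpha|=3.\end{cases}$$
Since $\partial^\alpha u_{j+1}=S(\partial^\alpha h_j,\partial^\alpha G_j)$, the Lemma gives
$$N(\partial^\alpha u_{j+1})\le\tfrac12N(\partial^\alpha u_j)+C\big(1+[f_j]\big).$$
So $N(\partial^\alpha u_j)$ is bounded in $j$ as soon as $[f_j]$ is. We check this order by order.

1. For $|\alpha|=1$, we have $[1]=T$.
2. For $|\alpha|=2$, $[a_j^2]$ is bounded by (8) and case 1.
3. For $|\alpha|=3$, cases 1 and 2 bound $\|Du_j\|$ and $\|D^2u_j\|$, hence $\|a_j\|$. Also, $[b_j]\le T+[b_j^2]$ is bounded by (8) and case 2.

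Thus $\sup_j\|D^3u_j\|<\infty$. Taylor's formula gives, for $v\in\mathcal S$ and $0<\delta\le1$,
$$\|Dv\|+\|D^2v\|\le C\big(\delta\|D^3v\|+\delta^{-2}\|v\|\big),$$
with $C$ depending only on the dimensions. Take $v=u_i-u_j$, let $i,j\to\infty$, and then let $\delta\to0$. It follows that $Du_j$ and $D^2u_j$ converge uniformly on $Q$.

So $Du$ and $D^2u$ exist and are bounded and continuous, and $Z_s^{t,x}=(Du\,\sigma)(s,X_s^{t,x})$. Writing (5) for $w=u_{j+1}$ and letting $j\to\infty$ gives (4).

The function $\mathcal Mu(t,x)=\int_0^{T-t}M(r)u(t+r,x)\,dr$ is continuous by dominated convergence, since $u$ is bounded and continuous. Under (C), the integrand in (4) is therefore continuous. Hence $u\in C^{1,2}(Q)$ and $u$ solves (1). ∎

## 4. Uniqueness and comparison for (2)

### Uniqueness in (a)

Let $(\Delta Y,\Delta Z,v)$ be the difference of two solutions $(Y,Z,u)$ of polynomial growth. Fix $(t,x)$. Then $\Delta Y_T=0$ and $d\Delta Y=-F\,dr+\Delta Z\,dW$, where
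$$|F_r|\le L\big(|\Delta Y_r|+|\Delta Z_r|+|\mathcal Mv(r,X_r)|\big).$$
With $\gamma=L+L^2$, this gives $2\Delta Y\cdot F\le2\gamma|\Delta Y|^2+|\Delta Z|^2+|\mathcal Mv|^2$. By (7),
$$|\Delta Y_s|^2\le e^{2\gamma T}\,\mathbb E_s\int_s^T|\mathcal Mv(r,X_r)|^2dr. \tag{10}$$

Let $\rho(x)=(1+|x|^2)^q$, with $q$ so large that
$$\eta(t)=\sup\big\{|v(r,x)|^2/\rho(x):r\in[t,T],\ x\in\mathbb R^n\big\}$$
is bounded. We have $|\mathcal Mv(r,x)|^2\le\mu^2\eta(r)\rho(x)$ and $\mathbb E\rho(X_r^{t,x})\le C\rho(x)$. So (10) with $s=t$ gives $\eta(t)\le C\int_t^T\eta(r)\,dr$.

By Gronwall's lemma, $v=0$. Then $\Delta Y=0$ by (10). Its martingale part therefore vanishes, so $\Delta Z=0$. ∎

### Proof of (d)

Take $\Delta Y=\tilde Y-Y$, $\Delta Z=\tilde Z-Z$ and $v=\tilde u-u$. Now $\Delta Y_T\le0$. By $\tilde g\le g$ and (M),
$$F\le L\big(|\Delta Y|+|\Delta Z|+\mathcal M(v^+)\big).$$
Hence
$$2(\Delta Y)^+F\le2\gamma|(\Delta Y)^+|^2+\mathbf 1_{\{\Delta Y>0\}}|\Delta Z|^2+|\mathcal M(v^+)|^2 .$$
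Itô's formula applies to $y\mapsto(y^+)^2$, whose derivative is Lipschitz. It gives (7) with $(\Delta Y)^+$ and $\mathbf 1_{\{\Delta Y>0\}}\Delta Z$ in place of $Y$ and $Z$. So (10) holds for $(\Delta Y)^+$ and $v^+$, and the same Gronwall argument shows that both vanish. ∎

## 5. Viscosity solutions: proof of (c)

Let $u^\varepsilon$ be the function given by (a) for the data $(h^\varepsilon,g^\varepsilon)$. These data satisfy (S) and (C). By (b) and (9), $u^\varepsilon$ is bounded, belongs to $C^{1,2}(Q)$, and satisfies
$$|\mathcal Lu^\varepsilon|\le\varepsilon,\qquad|u^\varepsilon(T,\cdot)-h|\le\varepsilon,\qquad\|u^\varepsilon-u\|\le C\varepsilon. \tag{11}$$
We treat subsolutions. The statements for supersolutions follow on replacing $u$, $h$ and $g(t,x,\theta)$ by $-u$, $-h$ and $-g(t,x,-\theta)$.

**The function $u$ is a subsolution.** We have $u(T,\cdot)=h$. Let $\varphi\ge u$ be a test function, with equality at $P_0=(t_0,x_0)$, where $t_0<T$. Put
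$$\psi=\varphi+|t-t_0|^2+|x-x_0|^4 .$$
By (11), $u^\varepsilon-\psi\le C\varepsilon-|t-t_0|^2-|x-x_0|^4$ on $Q$, while $(u^\varepsilon-\psi)(P_0)\ge-C\varepsilon$. So $u^\varepsilon-\psi$ attains its maximum at some point $P_\varepsilon$, and $P_\varepsilon\to P_0$.

For small $\varepsilon$, the time coordinate of $P_\varepsilon$ is less than $T$. At $P_\varepsilon$ we then have $\partial_tu^\varepsilon\le\partial_t\psi$, $Du^\varepsilon=D\psi$ and $Au^\varepsilon\le A\psi$. Therefore, at $P_\varepsilon$,
$$-\varepsilon\le\mathcal Lu^\varepsilon\le\partial_t\psi+A\psi+g\big(P_\varepsilon,u^\varepsilon,D\psi\,\sigma,\mathcal Mu^\varepsilon\big).$$
Let $\varepsilon\to0$, using (C), (11) and the continuity of $\mathcal Mu$. At $P_0$ we get
$$0\le\partial_t\varphi+A\varphi+g\big(P_0,\varphi,D\varphi\,\sigma,\mathcal Mu\big)\le\mathcal L\varphi .$$
The last inequality follows from (M), which gives $\mathcal Mu\le\mathcal M\varphi$.

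**Every subsolution $v$ of polynomial growth is $\le u$.** Take $\rho(x)=(1+|x|^2)^q$, with $q\ge1$ so large that $v/\rho\to0$ as $|x|\to\infty$, uniformly in $t$. Let $\chi(t,x)=e^{\lambda(T-t)}\rho(x)$ with $\lambda\ge0$.

Since $\chi$ is nonincreasing in $t$, we have $|\mathcal M\chi|\le\mu\chi$. Hence $|A\chi|+L|J\chi|\le C_0\chi$, with $C_0$ independent of $\lambda$. Choose $\lambda=C_0+1$. Then, for every $c\ge0$,
$$\mathcal L(u^\varepsilon+c\chi)\le\mathcal Lu^\varepsilon+c\big(\partial_t\chi+A\chi+L|J\chi|\big)\le\varepsilon-c\chi\le\varepsilon-c. \tag{12}$$

Suppose that $c:=\sup_Q(v-u^\varepsilon)/\chi>\varepsilon$. The quotient tends to $0$ at infinity and is at most $\varepsilon$ when $t=T$. So the supremum is attained at a point with $t<T$. There $u^\varepsilon+c\chi$ touches $v$ from above, and so $\mathcal L(u^\varepsilon+c\chi)\ge0$ at that point. This contradicts (12).

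Thus $v\le u^\varepsilon+\varepsilon\chi$. Letting $\varepsilon\to0$ gives $v\le u$. This completes the proof of the Theorem. ∎

## 6. The three conventions are necessary

This section is not part of the proof. In each example $n=m=k=d=1$, and the Lipschitz, smoothness and monotonicity hypotheses of [1] hold.

**Continuity in time.** Take $\sigma=M=h=0$ and $g=\mathbf 1_{\{t\le T/2\}}$. Then $u=(T/2-t)^+$, which is not $C^1$. Nor is it a supersolution: $\varphi=0$ touches it from below at $t=T/2$, where $\mathcal L\varphi=1$. The integrated equation (4) still holds.

**No test at $t=T$.** If all data vanish, then $u=0$. The function $\varphi=T-t$ touches $u$ from above at $t=T$, but $\mathcal L\varphi=-1$.

**A growth bound in (a).** Take $T=1$, $h=0$ and $g=y'$, so that zero solves (2). We construct a second, unbounded solution.

For $j\ge0$, let $I_j=[1-4^{-j},\tau_j]$ with $\tau_j=1-0.99\cdot4^{-j}$. Put $\sigma(t)=\operatorname{dist}(t,\bigcup_jI_j)$. Let $M=4^{-j}$ on $4^{-j}[0.7,0.8]$ and $M=0$ on $4^{-j}[0.9,1]$, with linear interpolation in between and $M(0)=0$. Then $M$ is Lipschitz and nonnegative. For $s\in I_j$, the value $M(r-s)$ is $4^{-j}$ if $r\in I_{j+1}$, and is $0$ if $r\in I_i$ with $i\ge j+2$.

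Let $y_j$ solve the linear Volterra equation
$$y_j(t)=\int_t^{\tau_j}\Big(1+\int_s^{\tau_j}M(r-s)y_j(r)\,dr\Big)ds,\qquad t\in I_j .$$
Its Neumann series shows that $y_j(t)\ge\tau_j-t$. So we may define $c_j>0$ by $c_0=1$ and $c_j=4^{-j}c_{j+1}\int_{I_{j+1}}y_{j+1}$. Put $Z\equiv0$ and
$$Y_s^{t,0}=c_j\,y_j(s\wedge\tau_j)\quad\text{if }t\in I_j,\qquad Y^{t,x}\equiv0\quad\text{for all other }(t,x).$$
Then $u$ vanishes off the line $x=0$.

Let $s>t$. If $x=0$ and $t,s$ lie in the same $I_j$, then $X_s^{t,x}=0$ and
$$\mathcal Mu(s,0)=c_j\Big(1+\int_s^{\tau_j}M(r-s)y_j(r)\,dr\Big)=-\frac{d}{ds}\,c_jy_j(s).$$
In every other case, $X_s^{t,x}$ is a nondegenerate Gaussian or a nonzero constant, so $\mathcal Mu(s,X_s^{t,x})=0$ almost surely. Hence this nonzero family solves (2). It also satisfies [1, Definition 3.3].
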